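# Exact Rates for Greedy Experiment Selection in Active Sequential Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In adaptive testing and sequential rank aggregation, the next experiment is often chosen greedily from the Fisher information at the current maximum likelihood estimate. Li and Zhao (2024) proved that the optimality gap of the resulting design is almost surely $o(n^{-\beta})$ for every $\beta<1/2$.

We find the true rate under the same conditions. The gap has mean $O(1/n)$ and is almost surely $O(\log\log n/n)$, whether or not the optimal design is unique. When it is unique, we obtain the limit distribution of the gap and the exact constant in its law of the iterated logarithm, with no nondegeneracy condition. Outside a Lebesgue-null set of such parameters, no adaptive rule has a smaller constant. An example shows that this last assertion fails without uniqueness. We also show that the maximum likelihood estimator attains the optimal asymptotic risk without the uniqueness, strong concavity and higher-moment assumptions used previously.

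**Keywords:** active sequential estimation, optimal design, law of the iterated logarithm, sweeping process

## 1 Introduction

When experiments are run one at a time, each can be chosen in the light of earlier outcomes. Two standard instances follow.

**Computerized adaptive testing.** The parameter is a vector of abilities and the experiments are test items. The information in an item depends on the abilities being estimated.

**Sequential rank aggregation.** The parameter is a vector of scores and the experiments are pairwise comparisons. The information in a comparison depends on an unknown difference of scores.

In both cases, a greedy rule picks the experiment that most improves a design criterion evaluated at the current estimate. Such rules descend from the algorithm of Wynn (1970). For the determinant criterion, their convergence was proved by Pronzato (2010) and by Freise, Gaffke and Schwabe (2021).

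Li and Zhao (2024) treated general parametric models and criteria. Let $Z_n$ be the excess of the criterion over its minimum after $n$ experiments. Their Theorem 4.3 states that

$$n^\beta Z_n\to0\quad\text{almost surely, for every }\beta<1/2. \tag{1.1}$$

Under further assumptions, they deduced that the maximum likelihood estimator (MLE) is asymptotically normal and has optimal risk. Lee and Li (2026) extended this first-order theory to tests with nuisance abilities and items that cannot be reused.

Faster rates are known in neighbouring problems. Hu, Zhang and He (2009) obtained iterated-logarithm rates for two-arm trials steered towards a given smooth target. Berthet and Perchet (2017) and Fontaine et al. (2021) obtained fast rates for confidence-bound algorithms under structural conditions, such as an interior optimum. Harks (2026b) proved an $O(1/n)$ rate for deterministic Frank–Wolfe iterations on polytopes, which corresponds to a known parameter. To our knowledge, (1.1) has remained the best rate for the greedy rules when the parameter is unknown. The next example shows how far it is from the truth.

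**Example 1.** Item $a\in\{1,2\}$ is answered correctly with probability $1/(1+e^{-\theta_a})$, and the criterion is the trace of the inverse information. Put $\kappa_a=2\cosh(\theta_a/2)$ and

$$\Lambda=2(\kappa_1+\kappa_2)\{\kappa_2\sinh^2(\theta_1/2)+\kappa_1\sinh^2(\theta_2/2)\}.$$

By the results below, the greedy rules satisfy $\limsup_n nZ_n/\log\log n=\Lambda$ almost surely, and $nZ_n$ converges in law to $\frac12\Lambda\chi_1^2$. For any other rule and almost every $\theta$, this upper limit is almost surely at least $\Lambda$.

We prove four results under the regularity conditions of Li and Zhao. First, $\mathbb EZ_n=O(1/n)$, and $Z_n=O(\log\log n/n)$ almost surely. Thus (1.1) holds for all $\beta<1$, and by Example 1 it can fail at $\beta=1$. Second, asymptotic normality and risk optimality of the MLE need no further assumptions. Third, if the optimal design is unique, we determine the iterated-logarithm constant and the limit law of $Z_n$. Fourth, at almost every such parameter, this constant is the smallest that any rule can achieve.

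The proofs use three tools. One is the known perceptron cycling theorem. The other two are developed here: a comparison of greedy selection with successive projections onto a moving polyhedron, and an almost sure information bound for estimators under adaptive sampling.

Sections 2 and 3 describe the problem and the rules. Section 4 states the theorems and Section 5 applies them. Section 6 presents the tools, and Section 7 lists what remains open. The supplement contains the proofs.

### 1.1 Notations

The letters $c,C$ denote positive nonrandom constants that may change between occurrences. They may depend on the model, the criterion, the true parameter and the initial experiments. We write $\|\cdot\|$ for the Euclidean and operator norms, $\succeq$ for the Loewner order, and $\Rightarrow$ for convergence in law. Results of Li and Zhao (2024) are numbered as in their arXiv version.

## 2 Problem Statement

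Let $\mathcal A$ be a finite set of experiments and let $\Theta\subset\mathbb R^p$. A *rule* chooses $a_{n+1}\in\mathcal A$ measurably with respect to $\mathcal F_n=\sigma(a_1,X_1,\dots,a_n,X_n)$. Given $\mathcal F_n$, the observation $X_{n+1}$ has density $f_{\theta,a_{n+1}}$. Randomized rules are included by adding to every $\mathcal F_n$ a random seed whose law does not depend on $\theta$. The true parameter is $\theta^*$.

Let $\mathcal I_a(\theta)$ be the Fisher information of experiment $a$. For $\pi$ in the probability simplex $\mathcal S$ on $\mathcal A$, put $\mathcal I^\pi(\theta)=\sum_a\pi_a\mathcal I_a(\theta)$. Given a criterion $\mathbb G_\theta$ on positive definite matrices, define

$$\mathbb F_\theta(\pi)=\mathbb G_\theta\big(\mathcal I^\pi(\theta)^{-1}\big),\qquad Z_\theta(\pi)=\mathbb F_\theta(\pi)-\min_{\mathcal S}\mathbb F_\theta,$$

with $\mathbb F_\theta(\pi)=\infty$ when $\mathcal I^\pi(\theta)$ is singular. Let $\bar\pi_n\in\mathcal S$ be the vector of frequencies of $a_1,\dots,a_n$. We study the *optimality gap* $Z_n=Z_{\theta^*}(\bar\pi_n)$.

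## 3 Methods

Let $\hat\theta_n$ be the MLE over $\Theta$ after $n$ observations, and let $\delta_a$ be the point mass at $a$. With $\Sigma=\mathcal I^\pi(\theta)^{-1}$, put

$$g_a(\theta,\pi)=\frac{\partial\mathbb F_\theta(\pi)}{\partial\pi_a}=-\operatorname{tr}\{\nabla\mathbb G_\theta(\Sigma)\,\Sigma\,\mathcal I_a(\theta)\,\Sigma\}.$$

The two rules of Li and Zhao begin with $n_0$ fixed experiments whose total information is nonsingular. For $n\ge n_0$ they choose

$$\text{GI0:}\quad a_{n+1}\in\arg\min_a\mathbb F_{\hat\theta_n}\Big(\frac{n\bar\pi_n+\delta_a}{n+1}\Big),\qquad\quad \text{GI1:}\quad a_{n+1}\in\arg\min_a g_a(\hat\theta_n,\bar\pi_n).$$

Ties may be broken in any measurable way.

## 4 Theoretical Results

### 4.1 Regularity Conditions

We assume throughout the regularity conditions of Li and Zhao (2024), namely their Assumptions 1–5, 6B and 7B. The parts used here are the following.

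**(R1)** The set $\Theta$ is compact and convex, and $\theta^*$ lies in its interior.

**(R2)** The support of $f_{\theta,a}$ is the same for all $\theta$. The gradient and Hessian of $\theta\mapsto\log f_{\theta,a}(x)$ are Lipschitz, with constants $\Psi_1^a(x)$ and $\Psi_2^a(x)$. Under $f_{\theta^*,a}$, the score and $\Psi_1^a$ are square integrable, and $\Psi_2^a$ is integrable.

**(R3)** The matrix $\mathcal I_a(\theta)$ equals both the second moment of the score and minus the expected Hessian. It is continuously differentiable in $\theta$, and $\sum_a\mathcal I_a(\theta)$ is positive definite.

**(R4)** The criterion is of one of two kinds.

* It is $\log\det\Sigma$, or $\operatorname{tr}\Sigma^q$ with $0<q<1$, or $(\operatorname{tr}\Sigma^q)^{1/q}$ with $q\ge1$.
* It is convex and Loewner increasing. Its gradient $\nabla\mathbb G_\theta(\Sigma)$ is continuously differentiable in $(\theta,\Sigma)$ and has bounded condition number. Also $\inf_\theta\mathbb G_\theta(\Sigma)\to\infty$ as $\|\Sigma\|\to\infty$.

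**(R5)** For each $\mathcal B\subset\mathcal A$, the rank of $\sum_{a\in\mathcal B}\mathcal I_a(\theta)$ is constant on $\Theta$.

**(R6)** For all $a$ and $\theta$, $\ D_{\rm KL}(f_{\theta^*,a}\|f_{\theta,a})\ge c\,(\theta-\theta^*)^T\mathcal I_a(\theta^*)(\theta-\theta^*)$.

### 4.2 Main Theoretical Results

The function $\phi(M)=\mathbb G_{\theta^*}(M^{-1})$ has a positive definite Hessian (Lemma 8.2). As is classical for strictly convex criteria, all minimizers of $\mathbb F_{\theta^*}$ therefore have the same information matrix. Fix a minimizer $\pi^*$ and put

$$M_*=\mathcal I^{\pi^*}(\theta^*),\qquad V_a=\mathcal I_a(\theta^*)-M_*,\qquad \Delta_a=\nabla\phi(M_*)[V_a],\qquad \mathcal A_*=\{a:\Delta_a=0\}.$$

Optimality gives $\Delta_a\ge0$. Since $\sum_a\pi_a^*V_a=0$, the support of $\pi^*$ lies in $\mathcal A_*$. It may be a proper subset.

#### 4.2.1 Rate of Convergence

**Theorem 4.1 (Rate without uniqueness).** *Under GI0 or GI1,*

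$$\mathbb EZ_n\le\frac Cn\quad(n\ge n_0),\qquad\quad \limsup_{n\to\infty}\frac{nZ_n}{\log\log n}\le C\quad\text{almost surely}.$$

*The total number of selections outside $\mathcal A_*$ has finite mean.*

#### 4.2.2 Asymptotic Normality and Risk of the MLE

**Theorem 4.2 (Optimal risk without extra assumptions).** *Under GI0 or GI1,*

$$\sqrt n(\hat\theta_n-\theta^*)\Rightarrow N_p(0,M_*^{-1}).$$

*Let $L\ge0$ be a bounded measurable loss on $\Theta$ with $L(\theta)=(\theta-\theta^*)^TH(\theta-\theta^*)+o(\|\theta-\theta^*\|^2)$. Then*

$$n\,\mathbb EL(\hat\theta_n)\to\operatorname{tr}(HM_*^{-1}).$$

*If $\mathbb G_{\theta^*}(\Sigma)=\operatorname{tr}(H\Sigma)$, the limit equals $\min_\pi\operatorname{tr}\{H\,\mathcal I^\pi(\theta^*)^{-1}\}$.*

This minimum is the risk lower bound in Theorem 4.8 of Li and Zhao. To show that it is attained, they also assume a unique $\pi^*$, a linear reparametrization in which every log-density is strongly concave, and $2+\delta$ moments of the score.

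#### 4.2.3 Exact Constant and Limit Distribution

For each $\theta$, choose any minimizer $\pi^*(\theta)$ of $\mathbb F_\theta$. If the minimizer at $\theta^*$ is unique, define

$$\Lambda(\theta^*)=\limsup_{\theta\to\theta^*}\frac{2Z_{\theta^*}(\pi^*(\theta))}{(\theta-\theta^*)^TM_*(\theta-\theta^*)}.\tag{4.1}$$

This number measures the cost of designing for a slightly wrong parameter. By Lemma 8.5, it is finite and does not depend on the choice of $\pi^*(\cdot)$.

**Theorem 4.3 (Law of the iterated logarithm).** *If $\pi^*$ is unique, then under GI0 or GI1,*

$$\limsup_{n\to\infty}\frac{nZ_n}{\log\log n}=\Lambda(\theta^*)\quad\text{almost surely}.$$

To state the limit law, give the symmetric matrices the inner product $\langle x,x'\rangle=\nabla^2\phi(M_*)[x,x']$, with norm $|\cdot|$. Define

$$\tilde g_a=g_a-\sum_{a'}\pi_{a'}^*g_{a'},\qquad b_a=\nabla_\theta\tilde g_a(\theta^*,\pi^*),\qquad s_a(x,w)=\langle x,V_a\rangle+b_a^Tw.$$

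For $w\in\mathbb R^p$, let $P_w$ be the nearest-point projection onto the polyhedron

$$\mathcal C(w)=\{x:\ s_a(x,w)\ge0\text{ for all }a\in\mathcal A_*\}.$$

For a continuous path $u:[0,1]\to\mathbb R^p$ with $u(0)=0$, put

$$\Gamma_m(u)=P_{u(1)}P_{u((m-1)/m)}\cdots P_{u(1/m)}\,0,\qquad \Gamma(u)=\lim_{m\to\infty}\Gamma_m(u).$$

This is the catching-up scheme for the sweeping process of Moreau (1977). Lemmas 8.5 and 8.6 show that it is well defined when $\pi^*$ is unique.

**Theorem 4.4 (Limit distribution).** *Suppose $\pi^*$ is unique. Let $\mathbb W$ be a Brownian motion with $\operatorname{cov}\mathbb W(1)=M_*^{-1}$. Under GI0 or GI1, the variable $R=\sum_{i\ge1}\Delta_{a_i}$ is integrable, and*

$$nZ_n-R\Rightarrow\tfrac12|\Gamma(\mathbb W)|^2,\qquad\quad n\,\mathbb EZ_n\to\mathbb ER+\tfrac12\mathbb E|\Gamma(\mathbb W)|^2.$$

*If $\pi_a^*>0$ for all $a\in\mathcal A_*$, then $|\Gamma(\mathbb W)|^2$ is a weighted sum of $p$ independent $\chi_1^2$ variables, with largest weight $\Lambda(\theta^*)$.*

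In degenerate cases the limit can depend on the whole path, because past experiments cannot be undone. For example, if $\mathcal A_*=\{1,2\}$ and $\pi^*=\delta_1$, then $\mathcal C(w)$ is a half-space and $|\Gamma(u)|=\max_t\{-b_2^Tu(t)\}/|V_2|$.

#### 4.2.4 Optimality among All Selection Rules

**Theorem 4.5 (Lower bound).** *Suppose the regularity conditions hold with each interior point of $\Theta$ in the role of $\theta^*$. Fix any rule. For Lebesgue-almost every $\theta$ at which $\mathbb F_\theta$ has a unique minimizer,*

$$\limsup_{n\to\infty}\frac{nZ_\theta(\bar\pi_n)}{\log\log n}\ge\Lambda(\theta)\qquad\mathbb P_\theta\text{-almost surely}.$$

An exceptional set is unavoidable, since a rule may ignore the data and follow $\pi^*(\theta_0)$ for one fixed $\theta_0$. Uniqueness is also needed for greedy selection to have the best constant.

**Proposition 4.6.** *There is a model satisfying the regularity conditions in which, at every interior $\theta^*$, one fixed rule has $Z_n\equiv0$, while GI1 with a fixed tie-breaking order has $\limsup_n nZ_n/\log\log n>0$ almost surely.*

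## 5 Applications

### 5.1 Generalized Linear Models and Adaptive Testing

In a canonical generalized linear model, $\mathcal I_a(\theta)$ is a positive multiple of $z_az_a^T$, where $z_a$ is the covariate vector. Li and Zhao verify the regularity conditions for their class of such models, including logistic items, when the $z_a$ span $\mathbb R^p$ (Corollaries 5.1 and 5.2). Theorems 4.1 and 4.2 therefore hold for all these models.

If the matrices $z_az_a^T$ are linearly independent, then $M_*$ determines $\pi^*$, and Theorems 4.3–4.5 apply as well. This covers their three-item example at every interior parameter, including those where the optimal weight of the third item just reaches zero.

In Example 1, $\mathbb F_\theta(\pi)=\kappa_1^2/\pi_1+\kappa_2^2/(1-\pi_1)$. Writing $\kappa=\kappa_1+\kappa_2$, we have

$$\pi_1^*(\theta)=\kappa_1/\kappa,\qquad M_*^{-1}=\kappa\operatorname{diag}(\kappa_1,\kappa_2),\qquad \mathbb F_\theta''(\pi_1^*)=2\kappa^4/(\kappa_1\kappa_2).$$

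Formula (4.1) gives $\Lambda=\mathbb F_\theta''(\pi_1^*)\,(\nabla\pi_1^*)^TM_*^{-1}\nabla\pi_1^*$, which is the value stated there.

### 5.2 Sequential Rank Aggregation

In the Bradley–Terry model on objects $0,\dots,p$ with $\theta_0=0$, the pair $\{i,j\}$ has $z_a=e_i-e_j$, where $e_0=0$. The matrices $z_az_a^T$ of distinct pairs are linearly independent. Indeed, the off-diagonal entries of a linear combination determine the coefficients with $i,j\ge1$, and the diagonal then determines the rest. Hence $\pi^*$ is always unique, and Theorems 4.1–4.5 apply to every connected comparison graph.

## 6 Technical Challenges, Analytical Tools and a Proof Sketch

### 6.1 Estimation Errors Do Not Accumulate

The proof of (1.1) charges step $n$ an error of order $\|\hat\theta_n-\theta^*\|$. These charges sum to order $\sqrt n$, which explains the exponent $1/2$. We study instead

$$D_n=\sum_{i\le n}V_{a_i}=n\{\mathcal I^{\bar\pi_n}(\theta^*)-M_*\}.$$

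The next lemma bounds $D_n$ through the largest error in a single selection.

**Lemma 6.1 (Perceptron cycling).** *Let $U$ be a finite subset of a Euclidean space. There is $K>0$ with the following property. Let $B>0$, and let $\xi_{j+1}=\xi_j+t_jv_j$ with $t_j\ge0$, $v_j\in U$ and $\langle\xi_{j+1},v_j\rangle\le B$ at every step. Then $|\xi_j|\le|\xi_0|+KB$ for all $j$.*

This is a form of the theorem of Block and Levin (1970); see also Amaldi and Hauser (2005) and Harks (2026a). We give a short proof modelled on the invariant convex sets of Dupuis and Ishii (1991). The deterministic part of the proof of Theorem 4.1 has the same plan as Harks (2026b): identify the optimal face, apply cycling, and absorb the Taylor remainder.

### 6.2 Tracking a Moving Polyhedron

Cycling gives the order of $D_n$ but not its limit. For the limit we show that the greedy recursion stays close to a sequence of projections, with an error that does not grow with their number.

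**Lemma 6.2 (Tracking).** *Suppose $\pi^*$ is unique. There is $K>0$ with the following property. Let $B\ge1$. Let $t_0<\dots<t_m$ be integers with $t_j-t_{j-1}\ge KB$, and let $w_0=0,w_1,\dots,w_m$ satisfy $\|w_j-w_{j-1}\|\le B$. Suppose that $|d_{t_0}|\le B$ and that, for $t_{j-1}\le n<t_j$,*

$$d_{n+1}=d_n+V_{e_n},\qquad e_n\in\mathcal A_*,\qquad s_{e_n}(d_n,w_j)\le\min_{a\in\mathcal A_*}s_a(d_n,w_j)+B.$$

*Then $|d_{t_m}-P_{w_m}\cdots P_{w_1}0|\le KB$.*

Theorems 4.3 and 4.4 then follow from the functional limit theorems of Strassen and Donsker for the score.

### 6.3 An Almost Sure Information Bound

A rule with a small gap provides an accurate estimator of $\pi^*(\theta)$, namely $\bar\pi_n$. The last tool limits the accuracy of any estimator.

**Lemma 6.3.** *Assume (R1)–(R3) at every interior point of $\Theta$. Fix a rule, a function $\psi:\Theta\to\mathbb R$, and $\mathcal F_n$-measurable estimators $Y_n$. For almost every $\theta$ at which $\psi$ is differentiable, the following holds $\mathbb P_\theta$-almost surely. If $\mathcal I^{\bar\pi_n}(\theta)$ converges to a positive definite matrix $M$, then*

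$$\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\;|Y_n-\psi(\theta)|\ge\{\nabla\psi(\theta)^TM^{-1}\nabla\psi(\theta)\}^{1/2}.$$

Lower bounds of iterated-logarithm order for independent sampling appear in Farrell (1964), Kirichenko and Grünwald (2020), and Duchi and Haque (2024). The use of a prior to confine superefficiency to a null set goes back to Le Cam (1953). Here we need a pathwise bound with the exact constant under adaptive sampling.

## 7 Conclusion and Further Discussion

The optimality gap of greedy selection is $O(1/n)$ in mean and $O(\log\log n/n)$ almost surely. At almost every parameter with a unique optimal design, no rule improves on its iterated-logarithm constant.

Several questions remain. Without uniqueness we bound the constant but do not identify it, and our counterexample concerns GI1 only. We do not claim that the limit of $n\,\mathbb EZ_n$ is optimal, since it includes the cost $\mathbb ER$ of early mistakes. Theorem 4.2 gives no rate for the risk of the MLE. Finally, our arguments do not cover infinite sets of experiments or criteria with singular weight matrices.

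# Supplement

## 8 Preliminary Theoretical Results and Supporting Lemmas

### 8.1 Results regarding the Criterion

The proofs use one result of Li and Zhao, their exploration bound.

**Proposition 8.1 (Li and Zhao, 2024, Proposition 6.2 and Theorem 14.1).** *There is a nonrandom $c_0>0$ such that, on every sample path of GI0 or GI1, $\mathcal I^{\bar\pi_n}(\theta)\succeq c_0I_p$ for all $n\ge n_0$ and $\theta\in\Theta$.*

**Lemma 8.2.** *For each $\theta$, the map $M\mapsto\mathbb G_\theta(M^{-1})$ is twice continuously differentiable on positive definite matrices, and its Hessian is positive definite.*

*Proof.* Smoothness follows from (R4). Let $A\ne0$ be symmetric and put $\Sigma=M^{-1}$. The second derivative in direction $A$ is

$$\nabla^2\mathbb G_\theta(\Sigma)[\Sigma A\Sigma,\Sigma A\Sigma]+2\operatorname{tr}\{\nabla\mathbb G_\theta(\Sigma)\,\Sigma A\Sigma A\Sigma\}.$$

This is positive whenever $\mathbb G_\theta$ is convex with positive definite gradient. That covers $(\operatorname{tr}\Sigma^q)^{1/q}$ with $q\ge1$. It also covers the second kind of criterion in (R4), whose gradient is positive semidefinite by monotonicity and has finite condition number.

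For $\log\det\Sigma$, the second derivative is $\operatorname{tr}(\Sigma A\Sigma A)>0$. For $0<q<1$, apply the case $q=1$ inside the formula $\operatorname{tr}M^{-q}=c_q\int_0^\infty t^{-q}\operatorname{tr}(M+tI_p)^{-1}dt$, where $c_q>0$. ∎

By (R4), $\mathbb F_\theta(\pi)\to\infty$ as $\mathcal I^\pi(\theta)$ becomes singular, so minimizers exist. By (R5) and compactness, we may decrease $c_0$ so that $\mathcal I^{\pi^*}(\theta)\succeq c_0I_p$ on $\Theta$. Put

$$\mathcal K=\{\pi\in\mathcal S:\ \mathcal I^\pi(\theta)\succeq\tfrac12c_0I_p\text{ for all }\theta\in\Theta\}.$$

This compact convex set contains the greedy frequencies $\bar\pi_n$ and the candidates compared by GI0. It also contains every midpoint $(\pi+\pi^*)/2$, and hence a neighbourhood of $\pi^*$ in $\mathcal S$. Each $g_a$ is continuously differentiable on $\Theta\times\mathcal K$.

Write $x=x(\pi)=\sum_a\pi_aV_a=\mathcal I^\pi(\theta^*)-M_*$. For $\pi\in\mathcal K$, Taylor's theorem gives

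$$Z_{\theta^*}(\pi)=\sum_a\pi_a\Delta_a+r(x),\qquad c|x|^2\le r(x)\le C|x|^2,\qquad r(x)=\tfrac12|x|^2+o(|x|^2),\tag{8.1}$$

$$\tilde g_a(\theta^*,\pi)=\nabla\phi(M_*+x)[V_a]=\Delta_a+\langle x,V_a\rangle+o(|x|),\tag{8.2}$$

where the $o$-terms refer to $x\to0$. As $(\theta,\pi)\to(\theta^*,\pi^*)$, continuity of $\nabla_\theta\tilde g_a$ also gives

$$\tilde g_a(\theta,\pi)=\Delta_a+s_a(x,\theta-\theta^*)+o(|x|+\|\theta-\theta^*\|).\tag{8.3}$$

Both greedy rules satisfy

$$\tilde g_{a_{n+1}}(\hat\theta_n,\bar\pi_n)\le\min_a\tilde g_a(\hat\theta_n,\bar\pi_n)+C/n\le C/n.\tag{8.4}$$

For GI1 the first inequality is immediate. The objective of GI0 equals a term free of $a$, plus $g_a(\hat\theta_n,\bar\pi_n)/(n+1)$, plus a uniform $O(n^{-2})$, so the inequality holds there too. The second inequality follows from $\sum_a\pi_a^*\tilde g_a=0$.

### 8.2 Results on Stochastic Processes

Realize the data from independent i.i.d. sequences, one for each experiment, with the $j$-th use of $a$ revealing the $j$-th term of its sequence. This does not change their law. Let $\gamma_a$ be vector-valued functions with mean zero under $f_{\theta^*,a}$. Then

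$$U_n:=\sum_{i\le n}\gamma_{a_i}(X_i)=\sum_aU^a_{N_a(n)},$$

where $N_a(n)$ counts the uses of $a$ and the $U^a$ are independent centred random walks. Put $U_n^*=\max_{m\le n}\|U_m\|$.

When $\gamma_a=\nabla\log f_{\theta^*,a}$, we write $S_n$, $S_n^*$ and $S^a$. The score does have mean zero: the expected log-likelihood ratio is maximal at the interior point $\theta^*$, and (R2) permits differentiation under the expectation.

**Lemma 8.3.** *For any rule, the following hold.*

1. *$U_n/n\to0$ almost surely.*
2. *Suppose the $\gamma_a$ are square integrable. Then $\limsup_nU_n^*/\sqrt{n\log\log n}\le C$ almost surely, and the variables $(U_n^*)^2/n$ are uniformly integrable. For each $\varepsilon>0$, the last $n$ with $\|U_n\|>\varepsilon n$ has finite mean.*
3. *Suppose $\bar\pi_n\to\pi^*$ almost surely. Let $u_N$ be the piecewise linear path with $u_N(n/N)=M_*^{-1}S_n/\rho_N$ for $0\le n\le N$. If $\rho_N=\sqrt N$, then $u_N\Rightarrow\mathbb W$. If $\rho_N=\sqrt{2N\log\log N}$, then almost surely $(u_N)$ is relatively compact in the uniform norm, with cluster set*

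$$\mathcal H=\Big\{u\text{ absolutely continuous}:\ u(0)=0,\ \int_0^1\dot u^TM_*\dot u\,dt\le1\Big\}.$$

*Proof.* We have $U_n^*\le\sum_a\max_{j\le n}\|U_j^a\|$. Part 1 and the first claim of part 2 follow from the classical strong law and law of the iterated logarithm. For uniform integrability, split each increment into a bounded centred part and a centred part of arbitrarily small variance. Apply Doob's inequality in $L^4$ to the first and in $L^2$ to the second.

A centred scalar random walk $\xi_j$ with step variance $\sigma^2$ satisfies $\mathbb E\sup_{j\ge0}(\xi_j-\eta j)\le\sigma^2/(2\eta)$ for $\eta>0$ (Kingman, 1962). Applying this to the coordinates of $\pm U^a$ gives an integrable $Y$ with $\|U_n\|\le\varepsilon n/2+Y$ for all $n$. The last time in part 2 is thus at most $2Y/\varepsilon$.

For part 3, let $u_N^a$ interpolate $j/N\mapsto S_j^a/\rho_N$. Donsker's theorem and Strassen's functional law apply to the joint walk $(S^a)_a$, which has finite variance (Strassen, 1964; Philipp, 1979). Under the first scaling, $(u_N^a)_a$ converges in law to a Brownian motion. Under the second, it is almost surely relatively compact, and its cluster set is the Cameron–Martin unit ball of that Brownian motion.

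Since $\max_{n\le N}|N_a(n)-n\pi_a^*|=o(N)$, equicontinuity gives

$$\sup_{t\le1}\Big\|u_N(t)-M_*^{-1}\sum_au_N^a(\pi_a^*t)\Big\|\to0,$$

in probability and almost surely, respectively. The continuous linear map $(u^a)_a\mapsto M_*^{-1}\sum_au^a(\pi_a^*\,\cdot)$ sends the joint Brownian motion to a copy of $\mathbb W$. It therefore sends its Cameron–Martin unit ball onto that of $\mathbb W$, which is $\mathcal H$. ∎

Let $l_n(\theta)=n^{-1}\sum_{i\le n}\log(f_{\theta,a_i}/f_{\theta^*,a_i})(X_i)$ and $M_n=\mathcal I^{\bar\pi_n}(\theta^*)$. Apply part 1, after centring, to the Hessian at $\theta^*$ and to $\Psi_2^a$. This shows that for any rule, almost surely,

$$\sup_{\|\theta-\theta^*\|\le r_n}\|\nabla^2l_n(\theta)+M_n\|\to0\quad\text{for every sequence }r_n\to0.\tag{8.5}$$

Say that a property holds *quickly* if it holds for all $n\ge T$, where $T$ is a random time with finite mean. The time $T$ need not be a stopping time.

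**Lemma 8.4.** *Under GI0 or GI1, for each $\delta>0$, quickly*

$$\|\hat\theta_n-\theta^*\|\le\min\Big\{\delta,\ \frac{2\|S_n\|}{c_0n}\Big\}.$$

*Also, almost surely, $n(\hat\theta_n-\theta^*)=\{M_n+o(1)\}^{-1}S_n$ for all large $n$.*

*Proof.* Each summand of $nl_n$ vanishes at $\theta^*$ and has Lipschitz constant at most $\|\nabla\log f_{\theta^*,a}\|+\operatorname{diam}(\Theta)\Psi_1^a$, which is square integrable. By Lemma 8.3(2), $l_n$ is quickly $C$-Lipschitz.

The centring term of $l_n(\theta)$ is $-\sum_a\bar\pi_{n,a}D_{\rm KL}(f_{\theta^*,a}\|f_{\theta,a})$. By (R6) and Proposition 8.1, it is at most $-c\delta^2$ on $\Theta_\delta=\{\theta\in\Theta:\|\theta-\theta^*\|\ge\delta\}$. Take a finite $c\delta^2/(4C)$-net of $\Theta_\delta$. By Lemma 8.3(2), quickly $l_n\le-c\delta^2/2$ on the net, and hence $l_n<0=l_n(\theta^*)$ on $\Theta_\delta$. So quickly $\|\hat\theta_n-\theta^*\|<\delta$.

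The Hessian of a summand at $\theta^*$ has norm at most $\Psi_1^a$. On a ball of radius $\delta_0$ about $\theta^*$ inside $\Theta$, it changes by at most $\min(2\Psi_1^a,\delta_0\Psi_2^a)$. This bound is square integrable and has mean at most $C\delta_0$. For small $\delta_0$, Lemma 8.3(2) and Proposition 8.1 thus give quickly $-\nabla^2l_n\succeq\frac12c_0I_p$ on the ball.

Quickly, $\hat\theta_n$ lies in the interior of this ball, so $\nabla l_n(\hat\theta_n)=0$ and

$$\frac{S_n}n=\Big\{-\int_0^1\nabla^2l_n\big(\theta^*+t(\hat\theta_n-\theta^*)\big)\,dt\Big\}(\hat\theta_n-\theta^*).$$

The matrix in braces is at least $\frac12c_0I_p$, and by (8.5) it equals $M_n+o(1)$. ∎

### 8.3 Results on the Polyhedra $\mathcal C(w)$

**Lemma 8.5.** *Suppose $\pi^*$ is unique.*

1. *Each $\mathcal C(w)$ is nonempty. Put $y(w)=P_w0$ and $h(w)=|y(w)|$. Then $h(w)\le C\|w\|$, and $|P_{w'}z-z|\le h(w'-w)$ for $z\in\mathcal C(w)$. The map $(w,z)\mapsto P_wz$ is continuous and positively homogeneous.*
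2. *$\|\pi-\pi^*\|\le C|x(\pi)|$ for all $\pi\in\mathcal S$.*
3. *With $w=\theta-\theta^*$, we have $\|\pi^*(\theta)-\pi^*\|\le C\|w\|$, and $x(\pi^*(\theta))=y(w)+o(\|w\|)$ as $w\to0$. Moreover,*

$$\Lambda(\theta^*)=\max\{h(w)^2:\ w^TM_*w=1\}.\tag{8.6}$$

*Proof.* **Part 1.** Let $\lambda_a\ge0$ and $\sum_a\lambda_aV_a=0$. If $\lambda\ne0$, its normalization is an optimal design. So $\lambda$ is a multiple of $\pi^*$, and $\sum_a\lambda_ab_a=0$. By Farkas' lemma, $\mathcal C(w)\ne\emptyset$.

From the definition, $\mathcal C(tw)=t\,\mathcal C(w)$ for $t>0$ and $\mathcal C(w)+\mathcal C(w')\subset\mathcal C(w+w')$. Thus $h$ is finite and sublinear, so $h(w)\le C\|w\|$. If $z\in\mathcal C(w)$, then $z+y(w'-w)\in\mathcal C(w')$, which gives the second inequality. In particular $\mathcal C(\cdot)$ is Lipschitz in Hausdorff distance, so the projection is jointly continuous. Homogeneity follows from that of $\mathcal C$.

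**Part 2.** The cone $\{t(\pi-\pi^*):t\ge0,\ \pi\in\mathcal S\}$ is polyhedral, hence closed. By uniqueness, the linear map $\nu\mapsto\sum_a\nu_aV_a$ vanishes on this cone only at $0$. Its norm is therefore bounded below on the unit vectors of the cone.

**Part 3.** Let $\pi=\pi^*(\theta)$ and $\pi'=(\pi+\pi^*)/2\in\mathcal K$. Since $\pi$ minimizes the convex function $\mathbb F_\theta$, we have $\sum_a(\pi_a-\pi_a^*)g_a(\theta,\pi')\le0$. By (8.1), convexity of $\mathbb F_{\theta^*}$, and the Lipschitz property of $g_a$,

$$c|x(\pi)|^2\le Z_{\theta^*}(\pi')\le\tfrac12\sum_a(\pi_a-\pi_a^*)g_a(\theta^*,\pi')\le C\|w\|\,\|\pi-\pi^*\|.$$

Part 2 now gives $\|\pi-\pi^*\|\le C\|w\|$.

For small $w$, the support of $\pi$ thus contains that of $\pi^*$. The optimality conditions for $\pi$ then say that $\tilde g_a(\theta,\pi)\ge0$ for all $a$, with equality on the support of $\pi$. By (8.3), this support lies in $\mathcal A_*$.

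Take any sequence $w\to0$. Pass to a subsequence along which the support of $\pi$ is a fixed set $\mathcal B$, $w/\|w\|\to v$, and $(\pi-\pi^*)/\|w\|\to\nu$. Then $x(\pi)/\|w\|\to z=\sum_a\nu_aV_a$. By (8.3), $z\in\mathcal C(v)$ and $s_a(z,v)=0$ for $a\in\mathcal B$.

The vector $\nu$ vanishes off $\mathcal B$ and is nonnegative off the support of $\pi^*$. So for large $t$, the representation $z=\sum_{a\in\mathcal B}(\nu_a+t\pi_a^*)V_a$ has nonnegative coefficients. These are the Karush–Kuhn–Tucker conditions for $z=y(v)$. Since $y$ is continuous and homogeneous, $x(\pi^*(\theta))=y(w)+o(\|w\|)$.

Finally, (8.1) gives $Z_{\theta^*}(\pi^*(\theta))=\frac12h(w)^2+o(\|w\|^2)$, which proves (8.6). ∎

### 8.4 Cycling and Tracking

*Proof of Lemma 6.1.* By scaling, take $B=1$. We may assume that $U$ contains a nonzero vector. Let $E$ range over the finitely many subspaces spanned by subsets of $U$, including $\{0\}$, and let $\Pi_E$ be the orthogonal projection onto $E$. Put

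$$\bar v=\max_{v\in U}|v|,\qquad \gamma=\min_E\min_{v\in U\setminus E}|v-\Pi_Ev|>0.$$

Define $k_0=0$ and $k_{r+1}=k_r+1+(1+\bar v\sqrt{k_r})^2/\gamma^2$, and let

$$\Xi(\xi)=\max_E\{\operatorname{dist}(\xi,E)^2+k_{\dim E}\}.$$

Since $|\xi|^2\le\Xi(\xi)\le|\xi|^2+C$, it suffices to show that no step increases $\Xi$.

Let $\xi'=\xi+tv$ be a step. Let $E$, of dimension $r$, attain the maximum at $\xi'$. We show that $\operatorname{dist}(\xi,E)\ge\operatorname{dist}(\xi',E)$, which gives $\Xi(\xi)\ge\Xi(\xi')$. If $v\in E$, the two distances are equal. Otherwise put $v'=v-\Pi_Ev$. Comparing $E$ with $\{0\}$ gives $|\Pi_E\xi'|^2\le k_r$, so

$$\langle\xi',v'\rangle=\langle\xi',v\rangle-\langle\Pi_E\xi',v\rangle\le1+\bar v\sqrt{k_r}.$$

Comparing $E$ with $E+\mathbb Rv$ gives

$$\langle\xi',v'\rangle^2\ge|v'|^2(k_{r+1}-k_r)>(1+\bar v\sqrt{k_r})^2.$$

Hence $\langle\xi',v'\rangle<0$, and

$$\operatorname{dist}(\xi,E)^2=\operatorname{dist}(\xi',E)^2-2t\langle\xi',v'\rangle+t^2|v'|^2\ge\operatorname{dist}(\xi',E)^2.\qquad∎$$

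*Proof of Lemma 6.2.* Put $z_0=0\in\mathcal C(0)$ and $z_j=P_{w_j}z_{j-1}$. Call $\{t_{j-1},\dots,t_j-1\}$ block $j$. All constants in this proof depend only on the $V_a$ and $b_a$.

**Step 1: The projections.** By Lemma 8.5(1), $|z_j-z_{j-1}|\le C_1B$. The Karush–Kuhn–Tucker conditions and Carathéodory's theorem for cones give

$$z_j-z_{j-1}=\sum_{a\in\mathcal B_j}\lambda_{ja}V_a,\qquad\lambda_{ja}\ge0,\qquad s_a(z_j,w_j)=0\ \ (a\in\mathcal B_j),\tag{8.7}$$

where $\mathcal B_j\subset\mathcal A_*$ and $(V_a)_{a\in\mathcal B_j}$ is linearly independent. There are finitely many such families, so $\sum_a\lambda_{ja}\le CB$.

**Step 2: The greedy steps.** For $n$ in block $j$, put $\mu_n=\min_{a\in\mathcal A_*}s_a(d_n,w_j)$. Since $\sum_a\pi_a^*s_a\equiv0$, we have $\mu_n\le0$. Since $z_j\in\mathcal C(w_j)$,

$$\langle d_n-z_j,V_{e_n}\rangle=s_{e_n}(d_n,w_j)-s_{e_n}(z_j,w_j)\le\mu_n+B\le B.\tag{8.8}$$

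Let $v=\max_a|V_a|^2$, and call $n$ *good* if $\mu_n\ge-(2+v)B$. If $n$ is not good, then (8.8) and $B\ge1$ give

$$|d_{n+1}-z_j|^2\le|d_n-z_j|^2-2B.\tag{8.9}$$

**Step 3: Interleaving.** Suppose each block $i\le j$ contains a good time $n_i$. We claim that $|d_{t_j}-z_j|\le C_2B$, with $C_2\ge1$ independent of $j$.

Follow the difference $d-z$ from $d_{t_0}-z_0$ to $d_{t_j}-z_j$ as follows. Advance $d$ one step at a time. On reaching time $n_i$, pause and move $z$ from $z_{i-1}$ to $z_i$, one term of (8.7) at a time. There are two kinds of moves.

* A move of $d$ in block $i$ adds $V_{e_n}$ to the difference. The current $z$ is $z_{i-1}$ or $z_i$, so the endpoint $\xi$ is within $CB$ of $d_n-z_i$. By (8.8), $\langle\xi,V_{e_n}\rangle\le CB$.
* A move of $z$ adds $\lambda_{ia}(-V_a)$ for some $a\in\mathcal B_i$. The endpoint $\xi$ is within $CB$ of $d_{n_i}-z_i$. By (8.7) and goodness, $\langle d_{n_i}-z_i,-V_a\rangle=-s_a(d_{n_i},w_i)\le(2+v)B$. So $\langle\xi,-V_a\rangle\le CB$.

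Lemma 6.1 with $U=\{\pm V_a:a\in\mathcal A_*\}$ proves the claim.

**Step 4: Every block has a good time.** Take $K=(C_1+C_2)^2$, and suppose that all blocks before $j$ have a good time. Steps 1 and 3 give $|d_{t_{j-1}}-z_j|^2\le KB^2$; for $j=1$ use $|d_{t_0}|\le B$. If block $j$ had no good time, (8.9) would give $2B(t_j-t_{j-1})\le KB^2$. This contradicts $t_j-t_{j-1}\ge KB$. By induction every block has a good time, and Step 3 with $j=m$ finishes the proof. ∎

For a path $u$, put $\omega_m(u)=\sup_{|s-t|\le1/m}\|u(s)-u(t)\|$.

**Lemma 8.6.** *Suppose $\pi^*$ is unique. Then $\Gamma(u)$ exists for every continuous $u$ with $u(0)=0$, and $\Gamma$ is continuous in the uniform norm.*

*Further, let $\rho>0$, $\eta\ge1$, $t_0\ge0$ and $|d_{t_0}|\le\eta$. For $t_0\le n<N$, let $d_{n+1}=d_n+V_{e_n}$, where $e_n\in\mathcal A_*$ minimizes $s_a(d_n,\rho u(n/N))$ over $\mathcal A_*$ up to an error $\eta$. Then*

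$$|d_N/\rho-\Gamma(u)|\le C\{\omega_m(u)+\eta/\rho\}\quad\text{whenever}\quad N/m\ge t_0+C\{\eta+\rho\,\omega_m(u)\}.\tag{8.10}$$

*Proof.* Apply Lemma 6.2 with $t_j=\lceil jN/m\rceil$ for $j\ge1$, $w_j=\rho u(j/m)$ and $B=\eta+C\rho\,\omega_m(u)$. By homogeneity, this proves (8.10) with $\Gamma_m$ in place of $\Gamma$.

Given $u$, construct such a sequence using exact minimizers, with $t_0=0$, $d_0=0$, $\eta=1$ and $\rho=\sqrt N$. Use the bound for two values $m,m'$ and let $N\to\infty$. This gives

$$|\Gamma_m(u)-\Gamma_{m'}(u)|\le C\{\omega_m(u)+\omega_{m'}(u)\}.$$

So $\Gamma(u)$ exists and $|\Gamma(u)-\Gamma_m(u)|\le C\omega_m(u)$, which yields (8.10). Each $\Gamma_m$ is continuous by Lemma 8.5(1), and $\omega_m(u')\le\omega_m(u)+2\|u-u'\|_\infty$. Hence $\Gamma$ is continuous. ∎

### 8.5 Proof of Lemma 6.3

**Step 1: A prior and nested cubes.** Draw $\vartheta$ uniformly from $\Theta$ and generate the data under $\mathbb P_\vartheta$. For $j\ge2$ put

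$$n_j=(j!)^8,\qquad\varepsilon_j=\sqrt{2\log j/n_j}.$$

Note that $\log\log n_j\sim\log j$. Let $Q_j$ be the half-open cube containing $\vartheta$ in the grid of mesh $((j-1)!)^{-4}=j^4n_j^{-1/2}$. The grids are nested, so $\mathcal G_j=\mathcal F_{n_j}\vee\sigma(Q_j)$ is a filtration. The cube $Q_{j+1}$ has side $n_j^{-1/2}$.

The probability that $\vartheta$ is within $j^2n_j^{-1/2}$ of $\partial Q_j$ is at most $Cj^{-2}$. So, almost surely,

$$\operatorname{dist}(\vartheta,\partial Q_j)\ge j^2n_j^{-1/2}\quad\text{for all large }j.\tag{8.11}$$

Fix a rational $r>0$. Call a cube of the $(j+1)$-th grid *far* if it contains a point $\theta'\in\Theta$ with $|Y_{n_j}-\psi(\theta')|>r\varepsilon_j$. The event $\mathcal E_j$ that $Q_{j+1}$ is far belongs to $\mathcal G_{j+1}$.

Let $\ell_j(\theta')=\sum_{i\le n_j}\log f_{\theta',a_i}(X_i)$. Given $\mathcal G_j$, the density of $\vartheta$ is proportional to $e^{\ell_j}$ on $Q_j\cap\Theta$, because the rule does not depend on the parameter. Let $q_j$ be the mass that this density gives to far cubes. It is a version of $\mathbb P(\mathcal E_j\mid\mathcal G_j)$. By Lévy's conditional Borel–Cantelli lemma, almost surely,

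$$\textstyle\sum_jq_j=\infty\quad\text{implies that }\mathcal E_j\text{ occurs infinitely often}.\tag{8.12}$$

By Fubini's theorem, for almost every $\theta$, both (8.11) and (8.12) hold $\mathbb P_\theta$-almost surely with $\vartheta=\theta$, for all rational $r$ at once.

**Step 2: The posterior.** Fix such a $\theta$ in the interior of $\Theta$, with $\psi$ differentiable at $\theta$. Fix a sample path on which $\mathcal I^{\bar\pi_n}(\theta)\to M$. We may assume that (8.5), (8.11), (8.12) and the iterated-logarithm bound for the score hold on this path, with $\theta$ as the true parameter.

For large $j$, $Q_j\subset\Theta$. Also $\nabla\ell_j(\theta)=O(n_j\varepsilon_j)$, and $-\nabla^2\ell_j=n_j\{M+o(1)\}$ uniformly on $Q_j$. Put

$$\tilde\theta_j=\theta+n_j^{-1}M^{-1}\nabla\ell_j(\theta)=\theta+O(\varepsilon_j).$$

Expand $\ell_j$ about $\theta$ and complete the square. Uniformly in $\theta'\in Q_j$,

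$$\ell_j(\theta')=A_j-\tfrac12n_j\{1+o(1)\}(\theta'-\tilde\theta_j)^TM(\theta'-\tilde\theta_j)+o(\log j),\tag{8.13}$$

where $A_j$ does not depend on $\theta'$. In particular, $\int_{Q_j}e^{\ell_j-A_j}\le n_j^{-p/2}j^{o(1)}$.

**Step 3: A far cube with enough mass.** Let $\sigma^2=\nabla\psi(\theta)^TM^{-1}\nabla\psi(\theta)$. We may assume $\sigma>0$. Take a rational $r\in(0,\sigma)$ and $\alpha\in(r/\sigma,1)$, and put

$$\theta_j^\pm=\tilde\theta_j\pm\alpha\varepsilon_jM^{-1}\nabla\psi(\theta)/\sigma.$$

These points are within $O(\varepsilon_j)$ of $\theta$, so by (8.11) they lie in $Q_j$ for large $j$. Differentiability at $\theta$ gives

$$\psi(\theta_j^+)-\psi(\theta_j^-)=2\alpha\sigma\varepsilon_j+o(\varepsilon_j)>2r\varepsilon_j.$$

Hence at least one of the two points lies in a far cube. That cube is contained in $Q_j$, has volume $n_j^{-p/2}$, and has diameter $o(\varepsilon_j)$. By (8.13), $\ell_j-A_j=-\{\alpha^2+o(1)\}\log j$ on it. Therefore $q_j\ge j^{-\alpha^2-o(1)}$, and $\sum_jq_j=\infty$.

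By (8.12), $Q_{j+1}$ is far infinitely often. On $Q_{j+1}$ we have $|\psi-\psi(\theta)|=O(n_j^{-1/2})=o(\varepsilon_j)$. Thus $\limsup_j|Y_{n_j}-\psi(\theta)|/\varepsilon_j\ge r$. Let $r\uparrow\sigma$. ∎

## 9 Proof of Theoretical Results

### 9.1 Proof of Theorem 4.1

**Step 1: Only experiments in $\mathcal A_*$ are used after an integrable time.** Write $x_n=D_n/n=M_n-M_*$. By (8.4), the first equality in (8.2), and the Lipschitz property of $\tilde g_a$,

$$\nabla\phi(M_n)[V_{a_{n+1}}]\le C(\|\hat\theta_n-\theta^*\|+1/n).\tag{9.1}$$

We have $M_{n+1}-M_n=(V_{a_{n+1}}-x_n)/(n+1)$, and convexity gives $\nabla\phi(M_n)[x_n]\ge Z_n$. Taylor's theorem therefore yields

$$(n+1)Z_{n+1}\le nZ_n+C(\|\hat\theta_n-\theta^*\|+1/n).\tag{9.2}$$

This is the recursion used by Li and Zhao. We need it only to enter a neighbourhood of $M_*$.

Fix $\delta\in(0,1)$. Let $T\ge\max(n_0,1/\delta)$ be an integrable integer time after which the bound of Lemma 8.4 holds, and put $\tau=\lceil T/\delta\rceil$. Since $Z_T\le C$, summing (9.2) gives $Z_n\le C\delta$ for $n\ge\tau$. By (8.1), $|x_n|\le C\sqrt\delta$ for these $n$. The constants here do not depend on $\delta$.

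Let $K$ be the constant of Lemma 6.1 for $U=\{V_a:a\in\mathcal A_*\}$. For $n\ge\tau$, (8.2) and (9.1) give $\Delta_{a_{n+1}}\le C\sqrt\delta$. Choose $\delta$ so small that this forces $a_{n+1}\in\mathcal A_*$, and that the remainder in (8.2) is at most $|x_n|/(2K)$ in absolute value. Then at most $\tau$ selections fall outside $\mathcal A_*$, and $R=\sum_i\Delta_{a_i}\le C\tau$.

**Step 2: Cycling.** Multiply (9.1) by $n$ and use (8.2) and Lemma 8.4. For $n\ge\tau$,

$$\langle D_{n+1},V_{a_{n+1}}\rangle=\langle D_n,V_{a_{n+1}}\rangle+|V_{a_{n+1}}|^2\le\frac{|D_n|}{2K}+C(1+\|S_n\|).$$

For $N\ge\tau$, let $\bar D=\max_{\tau\le n\le N}|D_n|$. Lemma 6.1 gives $\bar D\le|D_\tau|+\bar D/2+C(1+S_N^*)$. Since $|D_n|\le Cn$ for every $n$, we conclude that

$$|D_n|\le C\{\min(n,\tau)+S_n^*\}\quad\text{for all }n.\tag{9.3}$$

As $\min(n,\tau)^2/n\le\tau$, (8.1) now gives the pathwise bound

$$nZ_n\le R+C|D_n|^2/n\le C\{\tau+(S_n^*)^2/n\},\qquad n\ge n_0.\tag{9.4}$$

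The theorem follows from $\mathbb E\tau<\infty$ and Lemma 8.3(2). ∎

### 9.2 Proof of Theorem 4.2

By (9.3), $M_n\to M_*$ almost surely. The martingale $S_n$ has predictable covariance $nM_n$. Its increments have only finitely many possible conditional laws, each square integrable, so the conditional Lindeberg condition holds. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives $S_n/\sqrt n\Rightarrow N_p(0,M_*)$. Lemma 8.4 then gives asymptotic normality.

With $T$ as above, Lemma 8.4 and the boundedness of $\Theta$ give, for all $n\ge n_0$,

$$n\|\hat\theta_n-\theta^*\|^2\le C(T+\|S_n\|^2/n).$$

The right side is uniformly integrable by Lemma 8.3(2). The assumptions on $L$ imply $L(\theta)\le C\|\theta-\theta^*\|^2$. So $nL(\hat\theta_n)$ is uniformly integrable. It converges in law to $\xi^TH\xi$ with $\xi\sim N_p(0,M_*^{-1})$, and hence its mean converges to $\operatorname{tr}(HM_*^{-1})$. ∎

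### 9.3 Proof of Theorems 4.3 and 4.4

**Step 1: Approximation by $\Gamma$.** By Lemma 8.5(2), $\bar\pi_n\to\pi^*$ almost surely. By Lemma 8.4, $n(\hat\theta_n-\theta^*)=M_*^{-1}S_n+o(\|S_n\|)$.

Multiply (8.4) by $n$ and use (8.3). For $n\ge\tau$, the experiment $a_{n+1}\in\mathcal A_*$ minimizes $s_a(D_n,M_*^{-1}S_n)$ over $\mathcal A_*$ up to an error $C+o(|D_n|+\|S_n\|)$. Let $\eta_N$ be the maximum of $1$, $|D_\tau|$, and these errors for $\tau\le n<N$. By (9.3),

$$\eta_N/(\sqrt N+S_N^*)\to0\quad\text{almost surely}.$$

Let $u_N$ be as in Lemma 8.3(3). In the rest of this step, limits are almost sure when $\rho_N=\sqrt{2N\log\log N}$ and in probability when $\rho_N=\sqrt N$. By Lemma 8.3, $\eta_N/\rho_N\to0$, and $\omega_m(u_N)$ tends to zero as first $N\to\infty$ and then $m\to\infty$.

Apply (8.10) with $d_n=D_n$, $t_0=\tau$, $u=u_N$, $\rho=\rho_N$ and $\eta=\eta_N$. For fixed $m$, its proviso holds eventually, or with probability tending to one, because $\rho_N=o(N)$. Letting $N\to\infty$ and then $m\to\infty$ gives

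$$D_N/\rho_N-\Gamma(u_N)\to0.\tag{9.5}$$

Also, by (8.1), almost surely for large $N$,

$$NZ_N=R+\{1+o(1)\}\frac{|D_N|^2}{2N}.\tag{9.6}$$

**Step 2: The iterated-logarithm constant.** Write $\Lambda=\Lambda(\theta^*)$. By (9.5), (9.6), Lemma 8.3(3) and continuity of $\Gamma$,

$$\limsup_{N\to\infty}\frac{NZ_N}{\log\log N}=\max_{u\in\mathcal H}|\Gamma(u)|^2\quad\text{almost surely}.$$

For $u\in\mathcal H$, Lemma 8.5(1) and (8.6) give

$$|\Gamma_m(u)|\le\sum_{j=1}^mh\Big(u\big(\tfrac jm\big)-u\big(\tfrac{j-1}m\big)\Big)\le\sqrt\Lambda\int_0^1(\dot u^TM_*\dot u)^{1/2}dt\le\sqrt\Lambda.$$

For the reverse inequality, let $w$ attain the maximum in (8.6), and take $u(t)=tw$, which lies in $\mathcal H$. For $t>0$, the point of least norm in $\mathcal C(tw)$ is $ty(w)$. So $\langle z-ty(w),y(w)\rangle\ge0$ for all $z\in\mathcal C(tw)$. This implies $P_{tw}(sy(w))=ty(w)$ for $0\le s<t$. Hence $\Gamma_m(u)=y(w)$ for every $m$, and $|\Gamma(u)|^2=\Lambda$. This proves Theorem 4.3.

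**Step 3: The limit law.** With $\rho_N=\sqrt N$, (9.5), (9.6) and the continuous mapping theorem give $NZ_N-R\Rightarrow\frac12|\Gamma(\mathbb W)|^2$. The variables $NZ_N-R$ are uniformly integrable by (9.4) and $R\le C\tau$, so the means converge as well.

Suppose finally that $\pi_a^*>0$ on $\mathcal A_*$. Since $\sum_a\pi_a^*s_a\equiv0$, every inequality defining $\mathcal C(w)$ is then an equality. So $y$ is linear and $\mathcal C(w)=y(w)+\{V_a:a\in\mathcal A_*\}^\perp$. Projections onto these parallel affine spaces give $\Gamma(u)=y(u(1))$. Thus $|\Gamma(\mathbb W)|^2=h(\mathbb W(1))^2$ is a nonnegative quadratic form in an $N_p(0,M_*^{-1})$ vector. By (8.6), its largest weight is $\Lambda$. ∎

### 9.4 Proof of Theorem 4.5

Stepanov's theorem states that a map on an open subset of $\mathbb R^p$ is differentiable at almost every point where its pointwise Lipschitz constant is finite (Federer, 1969, §3.1.9). By Lemma 8.5(3), $\pi^*(\cdot)$ is therefore differentiable at almost every interior point with a unique minimizer.

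Apply Lemma 6.3 to $\psi=\zeta^T\pi^*(\cdot)$ and $Y_n=\zeta^T\bar\pi_n$, for each $\zeta\in\mathbb Q^{\mathcal A}$. Let $\theta^*$ be an interior point with a unique minimizer that lies outside all the resulting null sets. Let $J$ be the Jacobian of $\pi^*(\cdot)$ at $\theta^*$. By Lemma 8.5(3), $y(w)=\sum_a(Jw)_aV_a$.

Consider a sample path on which the conclusions of Lemma 6.3 hold and $\lambda=\limsup_nnZ_n/\log\log n$ is finite. Then $Z_n\to0$, so $\bar\pi_n\to\pi^*$ and $M_n\to M_*$. Put $\gamma_n=\sqrt{n/(2\log\log n)}$. By (8.1) and $\Delta_a\ge0$,

$$\limsup_n\gamma_n|x(\bar\pi_n)|\le\sqrt\lambda.$$

By Lemma 8.5(2), the sequence $\gamma_n(\bar\pi_n-\pi^*)$ is bounded. The inequality of Lemma 6.3 therefore extends by continuity from rational to real $\zeta$:

$$\limsup_n\gamma_n|\zeta^T(\bar\pi_n-\pi^*)|\ge(\zeta^TJM_*^{-1}J^T\zeta)^{1/2}.$$

Let $w$ attain the maximum $\Lambda$ in (8.6), and take $\zeta_a=\langle y(w),V_a\rangle$. Then $\zeta^T(\bar\pi_n-\pi^*)=\langle y(w),x(\bar\pi_n)\rangle$, so the left side is at most $\sqrt{\Lambda\lambda}$. By the Cauchy–Schwarz inequality, the right side is at least $\zeta^TJw=|y(w)|^2=\Lambda$. Hence $\lambda\ge\Lambda$. ∎

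### 9.5 Proof of Proposition 4.6

Let $\Theta=[1/4,3/4]^2$ and $\mathbb G_\theta=\operatorname{tr}$. Experiment $a\in\{1,2,3\}$ returns a Gaussian vector with identity covariance and mean $m_a(\theta)$, where

$$m_1=\theta,\qquad m_2=\Big(\theta_1\cos\theta_2,\ \theta_1\sin\theta_2,\ \int_0^{\theta_1}\sqrt{1-t^2}\,dt\Big),\qquad m_3=\Big(\sqrt{\tfrac12}\,\theta_1,\ \sqrt{\tfrac32}\,\theta_2\Big).$$

These maps are smooth and bi-Lipschitz on $\Theta$, so the regularity conditions hold. The information matrices are $\mathcal I_a=\operatorname{diag}(1+v_a,1-v_a)$, with

$$v_1=0,\qquad v_2=1-\theta_1^2,\qquad v_3=-\tfrac12.$$

Thus $\mathbb F_\theta(\pi)=2/\{1-(\sum_a\pi_av_a)^2\}$, whose minimum is $2$. The rule that always uses experiment 1 has $Z_n\equiv0$.

For fixed $(\theta,\pi)$, the derivative $g_a(\theta,\pi)$ is an affine function of $v_a$. Since $v_3<v_1<v_2$, its minimum is always attained in $\{2,3\}$. Start GI1 with experiment 3 and break ties in the order $2,3,1$. It then coincides with GI1 for the model with experiments $\{2,3\}$.

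That model also has minimum value $2$. Its minimizer is unique, with $\pi_2^*(\theta)=1/(3-2\theta_1^2)$. This function has nonzero derivative in $\theta_1$, so (4.1), (8.1) and Lemma 8.5(2) give $\Lambda(\theta^*)>0$. Theorem 4.3, applied to the smaller model, completes the proof. ∎
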